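\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}}

\begin{document}

\begin{center}
{\large\bf DOMINATION BETWEEN GRADED GRAPHS AND APPLICATION TO
ORIENTED LATTICES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT:}
Attach i.i.d.\ labels to the vertices of a rooted graph and look for a
path whose sequence of labels lies in a given set. Pemantle and Peres
proved that a spherically symmetric tree is at least as likely to contain
such a path as any tree with no more paths of each length. We obtain the
same conclusion when the second tree is replaced by a planar graded graph,
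the oriented lattice $\Z^d$, the hypercube, or one of many other product
graphs. The set need not be monotone. In particular the $d$-ary tree
dominates oriented $\Z^d$, and the conjecture of Pemantle and Peres on
graded graphs holds for all these graphs. Some hypothesis on the graph is
needed, since both conclusions fail for a subgraph of $\Z^3$ with four
paths.

\medskip
\noindent Keywords: domination, tree, graded graph, oriented percolation,
entropy

\noindent Subject classification: Primary: 60K35; Secondary: 60E15, 05C35.

\section{Introduction}

A {\em graded graph} $G$ of height $N\le\infty$ has finite nonempty levels
$G_0=\{\rho\},G_1,G_2,\ldots$ and simple edges, each oriented from one
level to the next. We assume that every vertex other than $\rho$ has a
parent and that every vertex of level less than $N$ has a child. Give the
vertices other than $\rho$ i.i.d.\ real labels $X(v)$ with law $\mu$. For
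an oriented path $\pi=(\rho,v_1,\ldots,v_n)$ write
$X_\pi=(X(v_1),\ldots,X(v_n))$. For a Borel set $B\subseteq\R^n$, let
$P(B;G)$ be the probability that $X_\pi\in B$ for at least one $\pi$.
Oriented percolation and first-passage percolation lead to monotone sets
$B$, to which the FKG inequality applies. Other problems do not. One may
ask, for instance, for a path whose labels increase, or for a path that
spells a word of a given language.

Write $|v|$ for the level of $v$. Paths are oriented, and they start at
$\rho$ unless another starting point is indicated. Let $K_n(G)$ be the
number of paths of length $n$. This is nondecreasing for $0\le n\le N$ and
zero for $n>N$, and for a tree it equals $|G_n|$. A tree is {\em
spherically symmetric} if the number of children of a vertex depends only
on its level.

\begin{defn}
A graded graph $\Gamma$ {\em dominates} a graded graph $G$ if
$P(B;\Gamma)\ge P(B;G)$ for every law $\mu$, every $n\ge1$ and every Borel
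set $B\subseteq\R^n$.
\end{defn}

This order was introduced for trees by Pemantle and Peres. Their comparison
theorem \cite[Theorem 1]{PP} says that a spherically symmetric tree
$\Gamma$ dominates a {\em tree} $G$ exactly when $|\Gamma_n|\ge|G_n|$ for
all $n$. Its proof uses the independence of the subtrees at the root, which
is lost as soon as paths can separate and meet again. We extend the theorem
to the following graphs.

\begin{defn}\label{arr}
A graded graph $H$ is {\em arrangeable} if for each $k\ge1$ there is a
forest $\tau_k$ with vertex set $H_k$ such that:

(a) for each vertex $w$ with $|w|>k$, the ancestors of $w$ in $H_k$ form a
connected set in $\tau_k$;

(b) for each $u\in H_{k-1}$, the children of $u$ meet each component of
$\tau_k$ in a connected or empty set.
\end{defn}

The {\em Cartesian product} $G\,\Box\,H$ has vertices $(v,w)$ of level
$|v|+|w|$, and a step moves exactly one coordinate to a child. The {\em
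levelwise product} $G\times H$ has levels $G_k\times H_k$, and a step moves
both coordinates. The {\em admissible} graphs form the smallest class that
contains the arrangeable graphs, and contains $G\,\Box\,H$ and $G\times H$
whenever $G$ is admissible and $H$ is arrangeable.

Call a graded graph $\Gamma$ {\em balanced} if it carries a random path
whose $k$th vertex is uniform on $\Gamma_k$ for every $k$. Spherically
symmetric trees are balanced. Sections~2 and~3 prove our main result.

\begin{thm}\label{main}
Let $G$ be an admissible graded graph and let $\Gamma$ be a spherically
symmetric tree. Then $\Gamma$ dominates $G$ if and only if
\begin{equation}\label{count}
|\Gamma_n|\ge K_n(G)\quad\mbox{for every } n\ge1 .
\end{equation}
More generally, every balanced graded graph $\Gamma$ satisfying
(\ref{count}) dominates $G$.
\end{thm}

The hypothesis on $G$ is often easy to check.

\begin{pr}\label{examples}
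A graded graph is arrangeable in each of the following cases.

(i) Deleting the root leaves a graph with no undirected cycle.

(ii) The levels can be linearly ordered so that, whenever $v\to w$ and
$v'\to w'$ are edges between the same two levels, so are
$\min(v,v')\to\min(w,w')$ and $\max(v,v')\to\max(w,w')$.
\end{pr}

Case (ii) includes every {\em planar} graded graph, meaning one that can be
drawn with its levels on successive parallel lines and with straight edges
that do not cross. Trees are planar in this sense, as are all graded
subgraphs of the oriented quadrant $\Z_+^2$. Case (ii) also includes the
space-time graph of a walk on $\Z$ with steps in $\{-L,\ldots,L\}$. The
oriented lattice $\Z_+^d$ is a Cartesian product of rays, the cube is a
Cartesian product of edges, and a walk whose step set is a product gives a
levelwise product. We therefore have the following.

\begin{cor}\label{lattices}
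The $d$-ary tree dominates $\Z_+^d$. The tree whose vertices of level $k$
have $N-k$ children dominates the oriented cube $\{0,1\}^N$. If $\Sigma$ is
$\{-1,1\}^d$ or $\{-L,\ldots,L\}^d$, then the $|\Sigma|$-ary tree dominates
the space-time graph of the walk on $\Z^d$ with steps in $\Sigma$.
\end{cor}

\noindent{\bf Remarks:}

\noindent 1. When $G$ is a tree, Theorem~\ref{main} is the theorem of
\cite{PP}. If the tree has dead ends, first delete the vertices that lie on
no path of length $n$.

\noindent 2. P\'olya's urn shows that $\Z_+^d$ is balanced. So $\Z_+^d$ in
turn dominates every tree whose $n$th level has at most
$\binom{n+d-1}{d-1}$ vertices for all $n$.

\medskip
Let $\Gamma$ begin with $K_n(G)$ disjoint paths of length $n$ and grow fast
enough afterwards. For every admissible $G$ and every Borel set
$B\subseteq\R^n$, Theorem~\ref{main} then gives
\begin{equation}\label{conj}
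1-P(B;G)\ \ge\ \bigl(1-\mu^n(B)\bigr)^{K_n(G)} .
\end{equation}
Pemantle and Peres \cite[Conjecture 2]{PP} proposed (\ref{conj}) for all
graded graphs and noted that it holds for increasing $B$. It is the
inequality of Sidorenko \cite{Si} for the hypergraph whose edges are the
paths of $G$. That inequality is known for various families of hypergraphs
\cite{Sz,Le}. For paths through the whole cube it follows from the work of
Conlon and Lee \cite{CL} on reflection groups. Theorem~\ref{main} says more
than (\ref{conj}), which improves the trivial bound
$\min\{1,K_n(G)\mu^n(B)\}$ by at most a constant factor.

One would like to drop the hypothesis on $G$ altogether, but this is
impossible. A recent preprint \cite{OA} gives a counterexample with 66
edges to Sidorenko's conjecture, which is the case $n=2$ of (\ref{conj}).
In Section~4 we give an independent example, small enough to check by hand,
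that lies very close to the graphs covered by Theorem~\ref{main}.

\begin{thm}\label{counter}
There is a graded subgraph of $\Z_+^3$ of height four, with four paths of
length four, for which (\ref{conj}) fails. After its root is deleted it has
exactly one undirected cycle.
\end{thm}

Thus the comparison holds for all graded subgraphs of $\Z_+^2$ and for
$\Z_+^3$ itself, but not for all graded subgraphs of $\Z_+^3$. Likewise,
Proposition~\ref{examples}(i) cannot be extended to allow one cycle.

The proof of Theorem~\ref{main} builds labelings of high entropy by
conditionally independent gluing. This method comes from work on graph
homomorphisms by Kopparty and Rossman \cite{KR}, Szegedy \cite{Sz}, and
Conlon, Kim, Lee and Lee \cite{CKLL}. In height two, Definition~\ref{arr}
amounts to the tree-arrangeability of Kim, Lee and Lee \cite{KLL}. Those
authors also treat a fiber of a Cartesian product as a single label, in a
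setting where constraints are placed on single edges. Here a constraint
involves a whole path, and each level must be charged only for the paths
that reach it. This is the purpose of Lemmas~\ref{arrlem} and~\ref{quad}.

Section~5 applies the comparison to percolation and polymer models in which
a path may remember all of its earlier labels.

\begin{thm}\label{memory}
Let $G$ be an infinite admissible graph in which every vertex has $d\ge2$
children, for example $\Z_+^d$, and let $T$ be the $d$-ary tree.

(i) Let $A_k\subseteq\R^k$ be Borel sets with
$\mu\{x:(x_1,\ldots,x_{k-1},x)\in A_k\}\le1/d$ for all $k$ and all
$x_1,\ldots,x_{k-1}$. Call a path {\em open} if its first $k$ labels lie in
$A_k$ for every $k$ up to its length. Then $G$ has an open path of length
$n$ with probability at most $2d/(2d+(d-1)n)$.

(ii) Let $h:\R^n\to[0,\infty)$ be Borel and put $S(G)=\sum_\pi h(X_\pi)$.
Then $\E e^{-\lambda S(G)}\ge\E e^{-\lambda S(T)}$ for all $\lambda>0$. If
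$\ln h$ is $\mu^n$-integrable, then $\E\ln S(G)\le\E\ln S(T)$.
\end{thm}

In (i) the expected number of open paths may be one at every level, in
which case (\ref{conj}) gives no decay. For ordinary directed polymers,
where $h$ is a product, comparisons with trees of the kind in (ii) were
obtained by Comets and Vargas \cite{CV} and Nguyen \cite{Ng}.

\section{Domination between graded graphs}

\pf{Proof of Theorem~\ref{main}}
To see that (\ref{count}) is necessary, take labels uniform on $[0,1]$ and
$B=[0,\epsilon]^n$. Two distinct paths of length $n$ together contain at
least $n+1$ labeled vertices. Hence
$P(B;G)=K_n(G)\epsilon^n+O(\epsilon^{n+1})$, and similarly
$P(B;\Gamma)=|\Gamma_n|\epsilon^n+O(\epsilon^{n+1})$. Let $\epsilon\to0$.

For sufficiency we first treat arrangeable graphs, leaving products to the
next section. Each auxiliary random variable below takes values in a
specified finite alphabet, and a family of variables takes values in the
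product of their alphabets. If $Y$ has alphabet $\mathcal A$, define its
{\em deficit} given $U$ by
$$\Delta(Y\mid U)=\ln|\mathcal A|-\mathrm{Ent}(Y\mid U),$$
where $\mathrm{Ent}$ is Shannon entropy. We write $\Delta(Y)$ when there is
no conditioning. A variable with a one-letter alphabet is called {\em
trivial}; it affects no deficit. The basic properties of entropy give
\begin{align}
\Delta(Y,Y'\mid U)&=\Delta(Y\mid U)+\Delta(Y'\mid Y,U),\label{chain}\\
0\le\Delta(Y\mid U)&\le\Delta(Y\mid U,U').\label{mono}
\end{align}
For subfamilies $Y_A=(Y_s)_{s\in A}$ of a finite family they also give
\begin{equation}\label{super}
\Delta(Y_{A\cup A'})+\Delta(Y_{A\cap A'})\ge\Delta(Y_A)+\Delta(Y_{A'}),
\end{equation}
with equality when $Y_A$ and $Y_{A'}$ are conditionally independent given
$Y_{A\cap A'}$.

For a random sequence $\xi=(\xi_0,\ldots,\xi_n)$ put
$\delta_k(\xi)=\Delta(\xi_k\mid\xi_{<k})$. A {\em $\xi$-labeling} of $G$ is
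a random family $Y=(Y_v)_{|v|\le n}$, where $Y_v$ has the alphabet of
$\xi_{|v|}$, whose restriction to every path of length $n$ has the law of
$\xi$. Here the root is labeled too. Say that $G$ has {\em property $(*)$}
if for every finite $n$ not exceeding its height, and every such $\xi$,
there is a $\xi$-labeling with
$$\Delta(Y)\le\sum_{k=0}^nK_k(G)\,\delta_k(\xi).$$
Finally, for a Borel function $W:\R^n\to[0,1]$ let
$\phi(G;W)=\E\prod_\pi W(X_\pi)$, the product being over paths of length
$n$. Since $\phi(G;1-{\bf 1}_B)=1-P(B;G)$, the next lemma reduces the
theorem to showing that admissible graphs have property $(*)$.

\begin{lem}\label{reduce}
If $G$ has property $(*)$, $\Gamma$ is balanced and (\ref{count}) holds,
then $\phi(G;W)\ge\phi(\Gamma;W)$ for every $W$.
\end{lem}

\pf{Proof}
We may assume that both heights are at least $n$, since otherwise
$\phi(G;W)=1$. Every real random variable is distributed as a function of a
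uniform one, so we may take the labels uniform on $[0,1]$. Both sides are
continuous in $W\in L^1([0,1]^n)$ for $0\le W\le1$. Approximating $W$ on a
grid, we may therefore take the labels uniform on a finite set
$\mathcal A$. Assume also that $\phi(\Gamma;W)>0$.

Choose a labeling $X'$ of levels $1,\ldots,n$ of $\Gamma$ with probability
proportional to $\prod_\pi W(X'_\pi)$. Taking the expectation of the
logarithm of its density gives
\begin{equation}\label{gibbs}
-\ln\phi(\Gamma;W)=\Delta(X')+\sum_\pi\E[-\ln W(X'_\pi)].
\end{equation}
Let $\sigma$ be a random path of length $n$, independent of $X'$, that is
uniform on each level. Put $(\xi_1,\ldots,\xi_n)=X'_\sigma$ and let $\xi_0$
be trivial. Write $X'_{<k}$ for the labels of all levels before $k$. By
(\ref{chain}) and (\ref{mono}),
$$\Delta(X')\ge\sum_{k=1}^n\sum_{v\in\Gamma_k}\Delta(X'_v\mid X'_{<k})
=\sum_{k=1}^n|\Gamma_k|\,\Delta(\xi_k\mid\sigma,X'_{<k})
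\ge\sum_{k=1}^n|\Gamma_k|\,\delta_k(\xi).$$
Each path equals $\sigma$ with probability at most $1/|\Gamma_n|$, so the
last sum in (\ref{gibbs}) is at least $|\Gamma_n|\,\E[-\ln W(\xi)]$. Now
(\ref{count}) yields
\begin{equation}\label{upper}
-\ln\phi(\Gamma;W)\ge\sum_kK_k(G)\,\delta_k(\xi)+K_n(G)\,\E[-\ln W(\xi)].
\end{equation}

Let $Y$ be the $\xi$-labeling of $G$ given by $(*)$, and let $p$ be its
density with respect to the uniform law. Then
$\phi(G;W)\ge\E\bigl[p(Y)^{-1}\prod_\pi W(Y_\pi)\bigr]$, and Jensen's
inequality gives
$$-\ln\phi(G;W)\le\Delta(Y)+K_n(G)\,\E[-\ln W(\xi)].$$
This is at most the right side of (\ref{upper}). \done

Our labelings are built by a classical gluing procedure, which goes back to
Vorob'ev \cite{Vo}. Call an ordering of the vertices of a finite forest
{\em connected} if each initial segment meets each component in a connected
or empty set.

\begin{lem}\label{glue}
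Let $\tau$ be a finite forest. For each vertex $v$ let $C_v$ be a finite
set and let $Q_v$ be a law for $(U,Y_{C_v})$. Suppose that
$\{v:s\in C_v\}$ is connected for every $s$, and that any two laws
$Q_v,Q_{v'}$ agree on $(U,Y_{C_v\cap C_{v'}})$. Then there is a single law
for $(U,Y)$, with marginals $Q_v$, that has the following property. If $v$
is a vertex and $J$ is the union of the sets $C_{v'}$ preceding $C_v$ in
any connected ordering, then $Y_{C_v}$ and $Y_J$ are conditionally
independent given $(U,Y_{C_v\cap J})$.
\end{lem}

\pf{Proof}
Condition on $U$ and fix a connected ordering. If $v$ comes first in its
component, then $C_v\cap J$ is empty. Otherwise $v$ has a unique earlier
neighbor $v'$, and $C_v\cap J=C_v\cap C_{v'}$. For each $v$ in turn, sample
the new coordinates in $C_v$ from $Q_v$ conditioned on $Y_{C_v\cap J}$. By
induction the marginals are the $Q_v$, and the conditional independence
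holds for this ordering. The probability of an outcome $y$ is
$$\prod_vQ_v(y_{C_v})\Big/\prod_{{\rm edges}\ vv'}Q_v(y_{C_v\cap C_{v'}}),$$
read as zero when the numerator vanishes. This does not depend on the
ordering. \done

For use with products we prove a weighted form of $(*)$. Suppose that each
variable is a tuple $Y_s=(Y_s^0,\ldots,Y_s^a)$, and fix weights
$0=\beta_{-1}\le\beta_0\le\cdots\le\beta_a$. Define
\begin{equation}\label{F}
F(Y_A)=\sum_{i=0}^a\beta_i\,\Delta(Y_A^i\mid Y_A^{<i})
=\sum_{i=0}^a(\beta_i-\beta_{i-1})\bigl[\Delta(Y_A)-\Delta(Y_A^{<i})\bigr].
\end{equation}
The first expression, with (\ref{chain}) and (\ref{mono}), shows that
$F(Y_A)$ is nondecreasing in $A$. If $Y_A$ and $Y_{A'}$ are conditionally
independent given $Y_{A\cap A'}$, then
\begin{equation}\label{sub}
F(Y_{A\cup A'})-F(Y_A)\le F(Y_{A'})-F(Y_{A\cap A'}).
\end{equation}
This follows from the second expression, because (\ref{super}) is an
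equality for the family $Y$ and an inequality for each family $Y^{<i}$.
Write $F(Y_A\mid U)=F(U,Y_A)-F(U)$.

\begin{lem}\label{arrlem}
Let $H$ be arrangeable, of height at least $n$. Let
$\xi=(\xi_0,\ldots,\xi_n)$ be a random sequence of tuples, and put
$f_k=F(\xi_k\mid\xi_{<k})$. Then $H$ has a $\xi$-labeling $Y$ with
$F(Y)\le\sum_{k=0}^nK_k(H)f_k$.
\end{lem}

\pf{Proof}
Let $D(v)$ be the set of proper descendants of $v$ of level at most $n$,
and let $K_j(v)$ be the number of paths from $v$ to level $j$. For
$k=n,n-1,\ldots,0$ we construct a joint law $Q^k$ of $\xi_{\le k}$ and
$(Y_w)_{k<|w|\le n}$ with two properties:

(A) for every path $w_{k+1},\ldots,w_n$ from level $k+1$ to level $n$, the
sequence $(\xi_{\le k},Y_{w_{k+1}},\ldots,Y_{w_n})$ has the law of $\xi$;

(B) $F(Y_{D(v)}\mid\xi_{\le k})\le\sum_{j=k+1}^nK_j(v)f_j$ for every
$v\in H_k$.

\noindent Take $Q^n$ to be the law of $\xi$. Suppose $Q^k$ is given, with
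$k\ge1$. For $v\in H_k$ put $C_v=\{v\}\cup D(v)$, and let $Q_v$ be the law
of $(\xi_{<k},Y_{C_v})$ obtained from $Q^k$ by setting $Y_v=\xi_k$. If
$v\ne v'$, then $C_v\cap C_{v'}$ contains no vertex of level $k$, so on
$(\xi_{<k},Y_{C_v\cap C_{v'}})$ both $Q_v$ and $Q_{v'}$ agree with $Q^k$.
By condition (a) we may apply Lemma~\ref{glue} to $\tau_k$ with
$U=\xi_{<k}$. Call the resulting law $Q^{k-1}$. It satisfies (A), since a
path starting at $v\in H_k$ stays in $C_v$.

Let $u\in H_{k-1}$. By condition (b), its children form an initial segment
of a connected ordering of $\tau_k$. Adjoin their sets $C_v$ one at a time.
By (\ref{sub}) and the monotonicity of $F$, adjoining $C_v$ to the union
$J$ of the earlier sets increases $F(\xi_{<k},Y_J)$ by at most
$$F(\xi_{<k},Y_{C_v})-F(\xi_{<k},Y_{C_v\cap J})\le F(Y_{C_v}\mid\xi_{<k})
\le f_k+\sum_{j=k+1}^nK_j(v)f_j .$$
The last step uses the definition of $Q_v$ and property (B) of $Q^k$.
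Summing over the children of $u$ proves (B) for $Q^{k-1}$.

Under $Q^0$, set $Y_\rho=\xi_0$. Then (A) and (B) give the lemma. \done

Taking $a=0$ and $\beta_0=1$ shows that arrangeable graphs have property
$(*)$. This proves Theorem~\ref{main} for them. Before turning to products
we verify the examples.

\pf{Proof of Proposition~\ref{examples}}
Call the graph $H$. In case (i), fix $k\ge1$ and consider the forest
spanned by the levels from $\max(1,k-1)$ onward. Let each vertex of level
greater than $k$ choose a parent and, if $k\ge2$, let each vertex of level
$k-1$ choose a child. Contract the chosen edges. Each contracted class
contains exactly one vertex of $H_k$, so we obtain a forest $\tau_k$ on
$H_k$. A vertex $w$ and its ancestors of level at least $k$ form a
connected set, whose image is the set of ancestors of $w$ in $H_k$. This
gives (a). For $k\ge2$, the same argument applied to a vertex of $H_{k-1}$
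and its children gives (b). For $k=1$, (b) is automatic.

In case (ii), let $\tau_k$ join consecutive vertices of $H_k$. We must show
that sets of children and sets of ancestors are intervals. The levelwise
median of three paths between two given levels is again a path, since a
median is composed of minima and maxima. Suppose that $w_1<w_2<w_3$ and
that $w_1,w_3$ are children of $u$. The median of $u\to w_1$, $u\to w_3$
and any edge into $w_2$ is $u\to w_2$. Similarly, suppose that
$v_1<v_2<v_3$ and that there are paths from $v_1$ and $v_3$ to $w$. Their
median with any path from $v_2$ to level $|w|$ leads from $v_2$ to $w$.
\done

\section{Products of graded graphs}

A path in $G$ and a path in $H$ span a rectangle of pairs $(v,w)$. We
therefore begin with a random array $Z=(Z_{x,y})$ indexed by $\Z_+^2$. For
$v\in\Z^2$ let $R(v)=\{u\in\Z_+^2:u\le v\}$, with the coordinatewise order.
With $e_1,e_2$ the unit vectors, put
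$$r(v)=\Delta(Z_{R(v)}),\qquad
m(v)=r(v)-r(v-e_1)-r(v-e_2)+r(v-e_1-e_2).$$
Note that $r$ vanishes off $\Z_+^2$.

\begin{lem}\label{array}
Let $G$ have property $(*)$ and height at least $a$, and let $H$ be
arrangeable with height at least $b$. There is a random family
$Y'=(Y'_{v,w})$, indexed by $v\in G$ and $w\in H$ with $|v|\le a$ and
$|w|\le b$, such that
$$\Delta(Y')\le\sum_{x=0}^a\sum_{y=0}^bK_x(G)K_y(H)\,m(x,y),$$
and such that for all paths $\pi$ in $G$ and $\sigma$ in $H$, of lengths
$a$ and $b$, the restriction of $Y'$ to $\pi\times\sigma$ has the alphabets
and the law of $Z_{R(a,b)}$.
\end{lem}

\pf{Proof}
Regard the rows $\eta_y=(Z_{0,y},\ldots,Z_{a,y})$, $0\le y\le b$, as a
sequence of tuples. Define $F$ with the nondecreasing weights
$\beta_x=K_x(G)$. Then
$F(\eta_{\le y})=\sum_x\beta_x[r(x,y)-r(x-1,y)]$, and so
$F(\eta_y\mid\eta_{<y})=\sum_x\beta_x\,m(x,y)$. By Lemma~\ref{arrlem}, $H$
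has an $\eta$-labeling $Y$ for which $F(Y)$ is at most the double sum in
the statement.

Now regard $\zeta_x=(Y_w^x)_{|w|\le b}$ as a single variable, for
$0\le x\le a$. By (\ref{F}), $F(Y)=\sum_xK_x(G)\,\delta_x(\zeta)$. Property
$(*)$ thus gives a $\zeta$-labeling $Y'$ of $G$ with $\Delta(Y')\le F(Y)$.
Each $Y'_v$ has components $Y'_{v,w}$. Along $\pi$ these form a copy of
$Y$, and along $\sigma$ that copy has the law of $\eta$. \done

For Cartesian products we need a suitable array. Let
$c(x,y)=\binom{x+y}{x}$ be the number of paths to $(x,y)$ in $\Z_+^2$, with
$c=0$ off the quadrant.

\begin{lem}\label{quad}
For every $\xi=(\xi_0,\ldots,\xi_n)$ there is a $\xi$-labeling $Z$ of
$\Z_+^2$ which, when extended by trivial variables beyond level $n$, has
the following properties. First, $m(v)=0$ for $|v|>n$. Second, if
$\omega\ge0$ satisfies $\omega(u)\le\omega(u+e_1)+\omega(u+e_2)$ for
$|u|<n$, then
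\begin{equation}\label{weighted}
\sum_{|v|\le n}\omega(v)\,m(v)\le
\sum_{|v|\le n}\omega(v)\,c(v)\,\delta_{|v|}(\xi).
\end{equation}
\end{lem}

\pf{Proof}
This time we work forward and glue sets of ancestors. For $k=0,\ldots,n$ we
construct a joint law $Q^k$ of $(Z_v)_{|v|\le k}$ and $\xi_{>k}$, under
which the labels of any path of length $k$, followed by $\xi_{>k}$, have
the law of $\xi$. For $Q^0$ set $Z_0=\xi_0$. Given $Q^{k-1}$ and a vertex
$v$ of level $k$, let $Q_v$ be the law of $(\xi_{>k},Z_{R(v)})$ obtained by
setting $Z_v=\xi_k$. Any two of these laws agree on their common
coordinates, and the vertices $v$ of level $k$ whose rectangles contain a
given point form an interval. Apply Lemma~\ref{glue} with $U=\xi_{>k}$,
$C_v=R(v)$, and $\tau$ joining consecutive vertices of level $k$. This
defines $Q^k$. Under $Q^n$ the family $Z$ is a $\xi$-labeling. The law of
$Z_{R(v)}$ does not change after stage $|v|$, because at each later stage
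$R(v)$ lies inside one of the glued rectangles.

For the first assertion, observe that
$$r(x,y)-r(x-1,y)=\Delta(Z_{x,0},\ldots,Z_{x,y}\mid Z_{R(x-1,y)}).$$
This vanishes if $x>n$. If $x\le n$, order level $n$ by its first
coordinate. The last gluing makes column $x$ conditionally independent of
all earlier columns given $Z_{R(x-1,n-x)}$. Hence the displayed quantity is
constant for $y\ge n-x$, and $m(x,y)=0$ when $x+y>n$.

For the second assertion, let $|v|=k\le\ell\le n$ and define, under $Q^k$,
$$g_\ell(v)=\Delta(\xi_{>\ell}\mid Z_{R(v)},\xi_{k+1},\ldots,\xi_\ell),
\qquad g(v)=g_k(v).$$
Set these to zero off the quadrant. For $v\ne0$ write $u=v-e_1$ and
$u'=v-e_2$. We claim that
\begin{align}
g_\ell(v)&\le g_\ell(u)+g_\ell(u'),\label{rec1}\\
m(v)&\le g(u)+g(u')-g(v).\label{rec2}
\end{align}
By construction, $(Z_{R(v)},\xi_{>k})$ under $Q^k$ has the law of
$(Z_{R(u)\cup R(u')},\xi_{\ge k})$ under $Q^{k-1}$. If $v$ lies on an axis,
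this gives (\ref{rec1}) and (\ref{rec2}) with equality. Otherwise put
$z=v-e_1-e_2$, so that $R(z)=R(u)\cap R(u')$, and write
$V=(\xi_k,\ldots,\xi_\ell)$. Under $Q^{k-1}$, (\ref{super}) gives
\begin{equation}\label{rect}
\Delta(Z_{R(u)\cup R(u')},V)\ge
\Delta(Z_{R(u)},V)+\Delta(Z_{R(u')},V)-\Delta(Z_{R(z)},V).
\end{equation}
For $\ell=n$ this is an equality by Lemma~\ref{glue}, since the neighbors
$u,u'$ begin a connected ordering of level $k-1$. Subtracting (\ref{rect})
from that equality gives
$$g_\ell(v)\le g_\ell(u)+g_\ell(u')-\Delta(\xi_{>\ell}\mid Z_{R(z)},V),$$
which implies (\ref{rec1}). The equality itself reads
$$r(v)+g(v)=r(u)+g(u)+r(u')+g(u')-\Delta(Z_{R(z)},\xi_{\ge k}).$$
The last deficit is at least $r(z)$, and (\ref{rec2}) follows.

Put $t_\ell=\sum_{j>\ell}\delta_j(\xi)$. Since $g_\ell(0)=t_\ell$ and
$c(v)=c(u)+c(u')$, induction with (\ref{rec1}) gives
$g_\ell(v)\le c(v)t_\ell$. In particular $g(v)\le c(v)t_{|v|}$, and both
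sides vanish when $|v|=n$. Multiply (\ref{rec2}) by $\omega(v)$ and sum
over $0<|v|\le n$. By the hypothesis on $\omega$, each $g(s)$ with $|s|<n$
has a nonnegative total coefficient on the right. We may therefore replace
every $g(s)$ by $c(s)t_{|s|}$, which gives
$$\sum_{0<|v|\le n}\omega(v)\,m(v)\le
\sum_{0<|v|\le n}\omega(v)\,c(v)\,(t_{|v|-1}-t_{|v|}).$$
Since $m(0)=\delta_0(\xi)$, this proves (\ref{weighted}). \done

\pf{Proof of Theorem~\ref{main} completed}
Let $G$ have property $(*)$ and let $H$ be arrangeable. It remains to show
that both products have property $(*)$. In each case fix $n$, not exceeding
the height of the product, and a sequence $\xi=(\xi_0,\ldots,\xi_n)$.

For $G\times H$, put $Z_{k,k}=\xi_k$ and let all other entries be trivial.
Then $m(k,k)=\delta_k(\xi)$, and $m$ vanishes off the diagonal. Apply
Lemma~\ref{array} with $a=b=n$. The variables $Y'_{v,w}$ with $|v|=|w|$
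form a $\xi$-labeling of $G\times H$ whose deficit is at most
$\sum_kK_k(G)K_k(H)\,\delta_k(\xi)$. This is the required bound, because
$K_k(G\times H)=K_k(G)K_k(H)$.

For $G\,\Box\,H$, take $Z$ from Lemma~\ref{quad}. Apply Lemma~\ref{array}
with $a$ the smaller of $n$ and the height of $G$, and $b$ the smaller of
$n$ and the height of $H$. Every path of length $n$ in $G\,\Box\,H$ lies in
one of the rectangles $\pi\times\sigma$. Hence the variables $Y'_{v,w}$
with $|v|+|w|\le n$ form a $\xi$-labeling, and the others are trivial.

Put $\omega(x,y)=K_x(G)K_y(H)$. If $x+y<n$, then $x$ is less than the
height of $G$ or $y$ is less than the height of $H$. So one of
$\omega(x+1,y)$ and $\omega(x,y+1)$ is at least $\omega(x,y)$. Both parts
of Lemma~\ref{quad} now apply, and give
$$\Delta(Y')\le\sum_{k=0}^n\delta_k(\xi)\sum_{x+y=k}\binom kxK_x(G)K_y(H).$$
The inner sum counts the shuffles of a path in $G$ with a path in $H$ of
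total length $k$, so it equals $K_k(G\,\Box\,H)$.

Thus every admissible graph has property $(*)$, and Lemma~\ref{reduce}
finishes the proof. \done

We close the section with two remarks that use the freedom in the choice
of $B$.

\medskip
\noindent 1. The trees in Corollary~\ref{lattices} are optimal among all
trees, symmetric or not. Let $T(G)$ be the tree whose vertices are the
paths of $G$. Take labels uniform on $\{1,\ldots,L\}$. Independently,
attach i.i.d.\ variables $\Phi(s)$ of law $\mu$ to the finite words $s$ in
this alphabet. Given $B\subseteq\R^n$, put
$$B_\Phi=\{x:(\Phi(x_1),\Phi(x_1x_2),\ldots,\Phi(x_1\cdots x_n))\in B\}.$$
As $L\to\infty$, the labels in the first $n$ levels are distinct with
probability tending to one, and then distinct paths spell distinct words.
So $\E P(B_\Phi;G)\to P(B;T(G))$ for every graded graph $G$. A tree is its
own tree of paths, so every tree that dominates $G$ dominates $T(G)$. In
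particular, a tree dominates $\Z_+^d$ if and only if it dominates the
$d$-ary tree.

\medskip
\noindent 2. If the words $x_1,\ x_1x_2,\ x_2x_3,\ldots,x_{n-1}x_n$ are
used instead, the limit has independent labels on the edges. Hence the
dominations in Theorem~\ref{main} also hold when edges are labeled in place
of vertices.

\section{A subgraph of the cubic lattice}

\pf{Proof of Theorem~\ref{counter}}
Write $xyz$ for the point $(x,y,z)$. Let $G$ be the union of the following
four paths from the origin:
$$\begin{array}{llll}
\pi_1:&100\to101\to102\to112,\qquad&\pi_2:&100\to200\to210\to220,\\
\pi_3:&010\to110\to111\to112,&\pi_4:&010\to110\to210\to220.
\end{array}$$
These are the only paths of length four in $G$. Without its root, $G$ is
connected and has ten vertices and ten edges, so it has exactly one cycle.

Let each label encode a fair sign $s\in\{-1,1\}$ and an independent
variable $U$, uniform on $[0,1)$. Put
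$$f(s_1,s_2,s_3,s_4)=s_1s_4+s_1s_3+s_2s_4-4s_2s_3,$$
so that $|f|\le7$. Let $B$ be the complement of the set of sequences
satisfying
$$(U_2+U_3)\bmod1\ <\ \tfrac12\bigl(1+f(s_1,s_2,s_3,s_4)/7\bigr).$$
Since $f$ has mean zero, $\mu^4(B)=1/2$. The four paths use four distinct
edges between levels 2 and 3, and these edges form a forest. The four
corresponding sums modulo one are therefore independent and uniform. Hence
$$1-P(B;G)=\frac1{16}\,\E\prod_{i=1}^4\bigl(1+f(s_{\pi_i})/7\bigr).$$

Each of the vertices $101,102,200,111$ lies on only one path, so its sign
can be averaged within one factor. Denote the signs at
$100,010,110,210,112,220$ by $a,a',b,c,z,z'$ respectively. After averaging,
the four values of $f$ become
$$f_1=az,\quad f_2=a(c+z'),\quad f_3=(a'+b)z,\quad
f_4=a'z'+a'c+bz'-4bc .$$
Negating $a$ negates just $f_1$ and $f_2$. Negating $z$ negates just $f_1$
and $f_3$. Negating both $a'$ and $b$ negates just $f_3$ and $f_4$. So a
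nonempty product of distinct $f_i$ has mean zero unless it contains all
four. Moreover,
$$\E f_1f_2f_3f_4=\E\bigl[(a'+b)(c+z')f_4\bigr]=1+1+1-4=-1 .$$
We conclude that
$$1-P(B;G)=\frac{1-7^{-4}}{16}<\frac1{16}=\bigl(1-\mu^4(B)\bigr)^4 .$$
In particular, the tree of four disjoint paths of length four satisfies
(\ref{count}) but does not dominate $G$. \done

Perturbations by products of signs are used in \cite{CLS} to find other
hypergraphs that violate Sidorenko's inequality. The simplest such
hypergraph, the loose triangle of \cite{Si}, is not the set of paths of any
graded graph.

\section{Percolation and polymers with memory}

\pf{Proof of Theorem~\ref{memory}}
Since $K_n(G)=d^n$, Theorem~\ref{main} reduces (i) to the case $G=T$.
Define $q_0=1$ and $q_{j+1}=1-(1-q_j/d)^d$. Given the labels of an open
path in $T$, the probability that it has an open extension by $j$ steps is
at most $q_j$. This follows by induction, because the $d$ children of its
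endpoint succeed independently, each with probability at most $q_{j-1}/d$.
Write $1-q_j/d=e^{-2\theta}$. The inequality
$\tanh(d\theta)\le d\tanh\theta$ gives
$$\frac1{q_{j+1}}-\frac12=\frac12\coth(d\theta)\ge\frac1{2d}\coth\theta
=\frac1{q_j}-\frac1{2d}.$$
Thus $1/q_n\ge1+n(d-1)/(2d)$, which proves (i).

The first inequality in (ii) is Lemma~\ref{reduce} with
$W=e^{-\lambda h}$. The second follows from it by the formula
$\ln s=\int_0^\infty(e^{-\lambda}-e^{-\lambda s})\,d\lambda/\lambda$.
Fubini's theorem applies because the integrand has constant sign for each
$s$, and $\ln S(G)$ and $\ln S(T)$ are integrable. \done

\noindent{\bf Questions:} Corollary~\ref{lattices} covers the space-time
graph of the nearest-neighbor walk on $\Z^d$ for $d=1$ and, after a
rotation, for $d=2$. Is this graph dominated by the $2d$-ary tree when
$d\ge3$? Our product construction does not settle this. Also,
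Theorem~\ref{counter} rules out only the exact inequality for general
graded graphs. Is there a universal constant $C$ such that (\ref{count})
implies $P(B;G)\le C\,P(B;\Gamma)$ for every graded graph $G$ and every
spherically symmetric tree $\Gamma$?

\end{document}
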